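# Short proofs of the parameterized theorems on Zero Extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of all six headline results of Reidl and Wahlström on Zero Extension and Metric Labelling. One recursion on augmenting paths replaces both randomized contractions and important separators. It also improves the running time for arbitrary costs from $|D|^{O(k^2)}n^4\log n$ to $|D|^{O(k)}(n+m)$. The metric sparsifier follows from Hall's theorem and a dimension count, without matroids. The three results on tree metrics follow from one uncrossing inequality, without multiflow duality or the algebra of valued CSPs.

## 1. Introduction

Let $G=(V,E)$ be an undirected multigraph with $n$ vertices and $m$ edges. Write $\delta(X)$ for the set of edges with exactly one end in $X$. An edge is *inside* $X$ if both its ends lie in $X$.

A *labelling* is a map $\lambda:V\to D$, where $D$ is finite. An edge is *crossing* if its ends have different labels, and $\operatorname{cr}(\lambda)$ is the number of crossing edges. A *cost function* is a symmetric map $\mu:D^2\to\mathbb R_{\ge0}$ with $\mu(a,a)=0$. It is a *metric* if it satisfies the triangle inequality. Put
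$$\operatorname{cost}(\lambda)=\sum_{uv\in E}\mu(\lambda(u),\lambda(v)).$$
In **Zero Extension** we are given *terminals* $S\subseteq V$ and a map $\tau:S\to D$, and we seek a cheapest labelling that extends $\tau$. **Metric Labelling** also charges $\sigma_v(\lambda(v))$ for each vertex $v$. The parameter $k$ bounds the number of crossing edges. We exclude trivial cases by assuming $|D|\ge2$ and $k\ge1$.

### Previous results

Reidl and Wahlström [1] proved the following, numbered as in their arXiv version. Here $q$ is the cost budget, and $p$ is the optimum when every node of the tree $T$ may be used as a label.

- **Arbitrary costs** (Theorem 1.1): time $|D|^{O(k^2)}n^4\log n$, using randomized contractions [2].
- **Metrics** (Theorem 1.2): time $|D|^{O(k)}m$, using important separators.
- **A sparsifier** (Section 4.3): $O(k^{s+1})$ edges suffice simultaneously for all metrics on at most $s$ labels. The proof uses gammoid representations, closest cuts and representative sets, following [3].
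- **Metrics induced by a tree $T$** (Theorem 1.3): time $O(|D|^{q-p}|T||D|nm)$, using strong and weak tree-submodularity and a majority polymorphism.
- **Leaf metrics** (Theorem 1.4): time $O(|D|^{q-p}|T|m)$ plus $|T|$ maximum flows, using a multiflow duality theorem of Hirai and Pap.
- **Metric Labelling on induced tree metrics** (Theorem 1.5): time $|D|^{q-p}$ times a polynomial, provided the vertex costs extend convexly to $T$. The tools are those of Theorem 1.3.

I know of no later simplification of these proofs. Two later results are closely related. Kim, Kratsch, Pilipczuk and Wahlström [4] find a minimum-weight undirected $st$-cut with at most $k$ edges in randomized time $2^{O(k\log k)}(n+m)$. Koana and Kumabe [5] derandomize the cut-covering lemma of [3] by means of almost multilinear representations of gammoids.

### Results

The paper [1] does not name one main theorem, although it calls the sparsifier its most surprising result. We therefore prove all six results, in the form of three theorems.

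**Theorem 1.** For any cost function, which may even vary from edge to edge, one can find a cheapest extension of $\tau$ with at most $k$ crossing edges, or decide that none exists, in deterministic time $|D|^{O(k)}(n+m)$.

This strengthens Theorems 1.1 and 1.2 of [1]. (In Zero Extension we may delete isolated vertices, so $n=O(m)$.) With two labels it solves the cut problem of [4] in deterministic time $2^{O(k)}(n+m)$. To my knowledge both bounds are new.

Say that $\lambda'$ *dominates $\lambda$ on* a set $R$ if the two labellings agree on $R$, $\operatorname{cost}(\lambda')\le\operatorname{cost}(\lambda)$ and $\operatorname{cr}(\lambda')\le\operatorname{cr}(\lambda)$.

**Theorem 2.** Fix $s$. Given $G$, $k$ and $S$ with $|S|\le s$, one can compute in polynomial time, with error probability $O(2^{-n})$, a set $Z$ of $O(k^{s+1})$ edges with the following property. For every metric on at most $s$ labels, every labelling with at most $k$ crossing edges is dominated on $S$ by a labelling whose crossing edges all lie in $Z$.

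This is the sparsifier theorem of [1]. Like the original, it is randomized.

**Theorem 3.** Let $T$ be a tree with unit edge lengths, let $D\subseteq V(T)$, and let $\tau:S\to D$. For each $v\in V$, let $\sigma_v:V(T)\to\mathbb Z_{\ge0}$ be convex along every path of $T$. Put
$$\operatorname{cost}(\lambda)=\sum_{uv\in E}d_T(\lambda(u),\lambda(v))+\sum_{v\in V}\sigma_v(\lambda(v)),$$
and let $p$ be the least cost of an extension $V\to V(T)$ of $\tau$. Given an integer $q\ge p$, one can find an extension $V\to D$ of cost at most $q$, or decide that none exists, in time $O(|D|^{q-p}|T|(n+m))$ plus one maximum flow computation per edge of $T$.

Taking $\sigma=0$ gives Theorem 1.4 of [1], now for every $D\subseteq V(T)$. It also gives Theorem 1.3, since a maximum flow with unit capacities takes $O(nm)$ time. Taking $S=\emptyset$ gives Theorem 1.5, whose "interpolation property" is convexity along paths. If $D$ is the set of leaves, any nonnegative vertex costs become convex when extended by zero.

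### Tools and credit

The three proofs are independent. They use only textbook facts: maximum flows and Menger's theorem, submodularity of $|\delta(\cdot)|$, Hall's theorem, and the Schwartz–Zippel lemma. The last says that a nonzero polynomial of degree at most $d$ vanishes with probability at most $d/N$ when its variables are drawn independently and uniformly from $\{1,\dots,N\}$.

In Section 2, the use of residual strong components goes back to [6], recursion between consecutive minimum cuts appears in [7, 4], and the potential is modelled on that of [8]. The new step is to return answers for all boundary labellings at once, while guessing only two labels per augmentation.

Section 3 keeps the pushing lemma of [1], which we prove again, and the strategy of contracting one edge at a time [3, 1]. Its linear system is a concrete form of the duality between gammoids and transversal matroids [9]. A polynomial view of representative sets appears in [10]. The simplification is that the relevant cut inequality is exactly Hall's condition, so the matroid machinery can be dropped.

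In Section 4, solving the relaxation by one minimum cut per tree edge is classical [11, 12], and the branching scheme is that of [1]. The new step is the proof of Lemma 9, which replaces their structural analysis.

## 2. Arbitrary costs: proof of Theorem 1

We maintain a flow. If its residual digraph is strongly connected, we can augment between any two vertices. If not, the graph splits along small cuts.

A *path system* $\mathcal P$ is a list of edge-disjoint paths, each directed from its *start* to its *finish*. One-vertex paths are allowed. The starts and finishes are the *ports* of $\mathcal P$. The *residual digraph* contains both orientations of each unused edge, and only the reverse orientation of each used edge.

Given a residual path from $x$ to $y$, we can *augment*: push one unit along it, decompose the resulting flow into paths, and discard cycles. This adds $x$ to the multiset of starts and $y$ to the multiset of finishes.

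To *prune* a list of labellings with respect to $\mathcal P$, discard those with more than $k$ crossing edges. Then keep one cheapest labelling for each combination of port labels and number of crossing edges. At most $(k+1)|D|^{2|\mathcal P|}$ labellings remain. If $\operatorname{cr}(\lambda)\le k$ and some member dominated $\lambda$ on the ports, then some remaining member does.

### The algorithm

The procedure $\operatorname{Solve}(G,\tau,\mathcal P,a,r)$ takes a label $a$ and an integer $r$. It returns a list of extensions of $\tau$, pruned with respect to $\mathcal P$. If $r<0$, the list is empty. Otherwise it uses the first rule that applies.

**Split** (the residual digraph is not strongly connected). Order the strong components $B_1,\dots,B_\ell$ so that all residual arcs between components go backwards. Every edge between components is then used by $\mathcal P$ in the forward direction. So each path meets each $B_i$, and each $X_i=B_1\cup\dots\cup B_i$, in a subpath or not at all. Write $\mathcal P[B_i]$ and $\mathcal P[X_i]$ for the systems of these subpaths.

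Call $\operatorname{Solve}(G[B_i],\tau|_{B_i},\mathcal P[B_i],a,r)$ for each $i$. For $i=2,\dots,\ell$, form a list for $X_i$ by joining every member of the list for $X_{i-1}$ with every member of the list for $B_i$, and prune it with respect to $\mathcal P[X_i]$. Return the list for $X_\ell=V$.

**Start** ($\mathcal P$ is empty). If $\tau$ uses at most one label, return a constant extension. Otherwise choose terminals $x,y$ with $\tau(x)\ne\tau(y)$ and a path $P$ from $x$ to $y$. Return $\operatorname{Solve}(G,\tau,\{P\},\tau(x),r-1)$.

**Branch** (otherwise). Choose $P\in\mathcal P$, with start $x$ and finish $y$. For each of the at most $|D|^2$ extensions $\tau'$ of $\tau$ to $x$ and $y$, define $\mathcal P'$ as follows:

- if $\tau'(x)=a\ne\tau'(y)$, augment $\mathcal P$ along a residual path from $x$ to $y$;
- otherwise, remove $P$ from $\mathcal P$.

Return the union of the lists $\operatorname{Solve}(G,\tau',\mathcal P',a,r-1)$.

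The calls made by Split have strongly connected residual digraphs, and the other two rules decrease $r$. So the recursion terminates. Since paths visit the components in increasing order, Split has the following property.

> **(∗)** There are at most $|\mathcal P|$ edges between $X_{i-1}$ and $B_i$, and each joins a port of $\mathcal P[X_{i-1}]$ to a port of $\mathcal P[B_i]$. Every port of $\mathcal P[X_i]$ is a port of one of these two systems.

### Correctness

Given a labelling $\lambda$, call a start *bad* if its label is not $a$, and a finish *bad* if its label is $a$. Let $\beta$ count the bad starts and finishes with multiplicity, and put
$$\psi=2\operatorname{cr}(\lambda)+2\beta-|\mathcal P|.$$

**Lemma 4.** We have $\psi\ge0$. In Split, $\psi$ does not increase when $G$, $\mathcal P$ and $\lambda$ are restricted to $B_i$.

*Proof.* Let $w(P)$ be the number of crossing edges on $P$, plus one if its start is bad, plus one if its finish is bad. If $c$ is the number of unused crossing edges, then
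$$\psi=2c+\sum_{P\in\mathcal P}(2w(P)-1).$$
A path with neither end bad has differently labelled ends, so it contains a crossing edge. Hence always $w(P)\ge1$, and $\psi\ge0$.

Shortening a path does not increase $w$, because an end can turn from good to bad only if the portion removed at that end contains a crossing edge. Restriction to $B_i$ only shortens or removes paths, and does not increase $c$. ∎

**Lemma 5.** If $\lambda$ extends $\tau$, $\operatorname{cr}(\lambda)\le k$ and $\psi\le r$, then some member of the returned list dominates $\lambda$ on the ports.

*Proof.* We use induction over the recursion. By Lemma 4, $r\ge0$, so one of the rules applies.

*Split.* By Lemma 4 and induction, the list for each $B_i$ has a member dominating $\lambda|_{B_i}$ on its ports. Join it to a labelling that dominates $\lambda|_{X_{i-1}}$ on the ports of $\mathcal P[X_{i-1}]$. By (∗), the result agrees with $\lambda$ on the ends of all connecting edges and on the ports of $\mathcal P[X_i]$. So it dominates $\lambda|_{X_i}$ on those ports. Induction on $i$ finishes this case.

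*Start.* There are no ports, so any constant labelling dominates $\lambda$. If instead a path is added, neither of its ends is bad. Then $\psi$ drops by one, and induction applies.

*Branch.* Take the $\tau'$ that agrees with $\lambda$. If we augment, $|\mathcal P|$ grows by one and $\beta$ is unchanged. If we remove $P$, then $|\mathcal P|$ drops by one and $\beta$ drops by at least one. Either way $\psi$ drops by at least one, and induction applies. Each port of $\mathcal P$ is a port of $\mathcal P'$ or is fixed by $\tau'$, so the labelling obtained agrees with $\lambda$ on it. ∎

Call $\operatorname{Solve}(G,\tau,\emptyset,a,2k)$ with any label $a$. Every extension with at most $k$ crossing edges has $\psi\le2k$. So by Lemma 5 a cheapest member of the output is optimal, and the output is empty only if there is no such extension.

### Running time

Every call has $|\mathcal P|+r\le2k$ and $r\ge-1$, so all lists have length $|D|^{O(k)}$. Store each labelling as its cost, its number of crossing edges, its port labels, and pointers to the pieces from which it was made. By (∗), this suffices to join two labellings in time polynomial in $k$. The work within one call is therefore $|D|^{O(k)}$ times the size of its graph.

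The recursion has depth $O(k)$. Split passes disjoint subgraphs to its children, and the other rules have at most $|D|^2$ children. So the graphs of all calls have total size $|D|^{O(k)}(n+m)$. This proves Theorem 1. ∎

## 3. The sparsifier: proof of Theorem 2

Call $U\subseteq V$ *closed* if adding any nonempty set of non-terminals from outside $U$ strictly increases $|\delta(U)|$. For $X\subseteq V$, let $\operatorname{cl}(X)$ be a largest set $U$ that minimizes $|\delta(U)|$ subject to $U\supseteq X$ and $U\cap S=X\cap S$. This set is closed, and a minimum cut computation finds it.

**Lemma 6** (pushing, after [1]). Let $\mu$ be a metric, and let $\lambda$ have the constant value $a$ on $X$. Giving all of $U=\operatorname{cl}(X)$ the label $a$ yields a labelling that dominates $\lambda$ on $S$.

*Proof.* No terminal changes its label. Every set between $X$ and $U$ has at least $|\delta(U)|$ boundary edges. So by Menger's theorem there are edge-disjoint paths that start in $X$ and stay in $U$ until their last edge, one ending with each edge of $\delta(U)$.

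Such a path, ending at $v$, costs $\mu(a,\lambda(v))$ after relabelling. By the triangle inequality it cost at least that much before. Every other edge is either inside $U$, and now costs nothing, or disjoint from $U$, and unchanged. So the cost does not increase. The same argument for the metric with all off-diagonal values $1$ shows that $\operatorname{cr}$ does not increase. ∎

Let $I$ be the set of edges with no terminal end.

**Lemma 7.** In time polynomial in $n+m+\log(1/\varepsilon)$, and with error probability at most $\varepsilon$, one can compute a subspace $L\subseteq\mathbb Q^I$ of dimension at most $|E\setminus I|$ with the following property. For every closed $U$ and every $e\in I$ not inside $U$, some $y\in L$ has $y_e=1$ and vanishes on all edges of $I$ inside $U$.

*Proof.* Let $A$ and $B$ be two $I\times E$ matrices. In each, the entry $(f,h)$ is an independent uniform element of $\{1,\dots,N\}$ if $f$ and $h$ share an end (including $f=h$), and is zero otherwise. Put
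$$L=\{Bx: x\in\mathbb Q^E,\ Ax=0\}.$$
The $I\times I$ minor of $A$ is a nonzero polynomial in the random entries, as its diagonal term shows. If its value is nonzero, then $\dim L\le|E\setminus I|$.

Fix $U$ and $e$, and set $x_h=0$ for every edge $h$ with an end in $U$. Then $(Ax)_f=(Bx)_f=0$ for all $f\in I$ inside $U$. It remains to choose the other coordinates of $x$ so that
$$(Bx)_e=1,\qquad (Ax)_f=0\quad\text{for all }f\in I\text{ not inside }U.\tag{1}$$

We check Hall's condition for matching these equations to unknowns that occur in them. Take a nonempty set of the equations, and let $W$ consist of the ends outside $U$ of the corresponding edges. Then $W$ is a nonempty set of non-terminals. Let $\alpha$, $\beta$ and $\gamma$ count the edges inside $W$, between $W$ and $U$, and between $W$ and $V\setminus(U\cup W)$, respectively.

We chose at most $\alpha+\beta+1$ equations, since only $e$ has two. They involve $\alpha+\gamma$ unknowns. Since $U$ is closed,
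$$\gamma-\beta=|\delta(U\cup W)|-|\delta(U)|\ge1.$$
So Hall's condition holds. The resulting matching shows that some minor using all rows of (1) is a nonzero polynomial. If its value is nonzero, (1) is solvable, and $y=Bx$ is as required.

Altogether we need at most $m2^n+1$ nonzero polynomials of degree at most $m$ to take nonzero values. By Schwartz–Zippel, $N=\lceil m(m2^n+1)/\varepsilon\rceil$ suffices. Gaussian elimination computes a basis of $L$. ∎

*Proof of Theorem 2.* We repeatedly merge vertices, deleting loops and keeping the identities of the other edges. A labelling of the merged graph lifts to $G$ with the same cost and the same crossing edges.

It suffices to treat labellings that are injective on $S$. Indeed, for each of the constantly many partitions of $S$ we can merge each part into one terminal, and then take the union of the resulting sets $Z$.

Call a labelling *relevant* if it is injective on $S$ and has at most $k$ crossing edges. Call a merge *safe* if, for every metric on at most $s$ labels, every relevant labelling is dominated on $S$ by one that is constant on the merged set. It is enough to reach $O(k^{s+1})$ edges by safe merges, and to let $Z$ be the set of remaining edges.

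**Edges at terminals.** For each terminal $t$ in turn, merge $\operatorname{cl}(\{t\})$ into $t$. This is safe by Lemma 6. Afterwards $\delta(\{t\})$ is a minimum cut between $t$ and the other terminals, and the merges at other terminals preserve this. Hence every relevant $\lambda$ satisfies
$$|E\setminus I|\le\sum_{t\in S}|\delta(\{t\})|\le\sum_{a\in D}|\delta(\lambda^{-1}(a))|=2\operatorname{cr}(\lambda)\le2k.$$
If $|E\setminus I|>2k$, there is no relevant labelling and we return $Z=\emptyset$.

**Other edges.** Suppose that $|I|>k(2k)^s$. Compute $L$ by Lemma 7, so that $\dim L\le2k$, and identify the edges of $I$ with distinct integers. Let $F\subseteq\mathbb Q^I$ be spanned by the vectors
$$\bigl(g(f)\,y^{(1)}_f\cdots y^{(s)}_f\bigr)_{f\in I},$$
where $y^{(1)},\dots,y^{(s)}\in L$ and $g$ is a polynomial of degree less than $k$. Using monomials for $g$ and basis vectors of $L$ gives a spanning set of size at most $k(2k)^s<|I|$. So Gaussian elimination finds an edge $e\in I$ whose unit vector is not in $F$.

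We claim that contracting $e$ is safe. Let $\lambda$ be relevant, and put $U_a=\operatorname{cl}(\lambda^{-1}(a))$ for each label $a$ in use. If $e$ is inside some $U_a$, Lemma 6 gives the required labelling.

Suppose it is not. Then $e$ is crossing. For each $a$ in use, Lemma 7 gives a vector of $L$ that is $1$ at $e$ and vanishes inside $U_a$. Multiply these vectors coordinatewise, repeating one if necessary to get $s$ factors. The product is $1$ at $e$ and vanishes on every non-crossing edge of $I$. Now multiply by a polynomial $g$ of degree less than $k$ that is $1$ at $e$ and vanishes at the at most $k-1$ other crossing edges in $I$. The result lies in $F$ and is the unit vector of $e$, a contradiction.

Contract $e$ and repeat. The set $E\setminus I$ does not change, so we finish with at most $2k+k(2k)^s$ edges. There are at most $m$ rounds. Taking $\varepsilon=2^{-n}/m$ in each, with the original $n$ and $m$, gives the error bound. ∎

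To obtain a sparsifier as a graph, as in [1], contract $E\setminus Z$ and delete isolated non-terminals. If this merges two terminals, no relevant labelling exists. In that case use the graph on $S$ with $k+1$ parallel edges between two terminals.

## 4. Tree metrics: proof of Theorem 3

### One cut problem per tree edge

A *half* is a component of $T$ minus an edge. Let $H$ and $\bar H$ be the halves of $T-xy$ containing $x$ and $y$, respectively. For $X\subseteq V$ put
$$g_H(X)=|\delta(X)|+\sum_{v\in X}\sigma_v(x)+\sum_{v\notin X}\sigma_v(y).$$
Call $X$ *$H$-optimal* if it minimizes $g_H$ subject to $X\cap S=\tau^{-1}(H)$, and write $g_H^*$ for the minimum. Since $g_H(X)=g_{\bar H}(V\setminus X)$, a set is $H$-optimal exactly when its complement is $\bar H$-optimal.

Summing over one half for each edge of $T$, every $\lambda:V\to V(T)$ satisfies
$$\sum_H g_H(\lambda^{-1}(H))=\operatorname{cost}(\lambda)+C,\qquad C=\sum_{v\in V}\sum_{z\in V(T)}(\deg_T z-1)\,\sigma_v(z).$$
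Indeed, an edge $uv$ is counted once for each tree edge between $\lambda(u)$ and $\lambda(v)$. The term $\sigma_v(z)$ is counted once for each tree edge whose end nearer to $\lambda(v)$ is $z$. There are $\deg_Tz$ such edges if $z=\lambda(v)$, and $\deg_Tz-1$ otherwise.

So $b(\tau)=\sum_H g_H^*-C$ is a lower bound on the cost of every extension of $\tau$. Call $\lambda$ *tight* if $\lambda^{-1}(H)$ is $H$-optimal for every half $H$. A tight labelling costs $b(\tau)$. It also extends $\tau$, because any two nodes of $T$ are separated by a half.

**Lemma 8.** Let $H\subseteq K$ be halves. If $X$ is $H$-optimal and $Y$ is $K$-optimal, then $X\cap Y$ is $H$-optimal.

*Proof.* With $x,y$ as above, write $\Delta_v(H)=\sigma_v(x)-\sigma_v(y)$ for the slope of $\sigma_v$ on entering $H$. Some path of $T$ begins with the edge entering $K$ and ends with the edge entering $H$. So convexity gives $\Delta_v(H)\ge\Delta_v(K)$. By submodularity of $|\delta(\cdot)|$,
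$$g_H(X)+g_K(Y)-g_H(X\cap Y)-g_K(X\cup Y)\ \ge\sum_{v\in X\setminus Y}\bigl(\Delta_v(H)-\Delta_v(K)\bigr)\ \ge\ 0.$$
The sets $X\cap Y$ and $X\cup Y$ satisfy the terminal constraints for $H$ and $K$, respectively. Hence $g_K(X\cup Y)\ge g_K(Y)$, and so $g_H(X\cap Y)\le g_H(X)$. ∎

Taking $K=H$ shows that there is a least $H$-optimal set $M_H$. Taking $X=M_H$ then shows that
$$M_H\subseteq Y\quad\text{whenever }H\subseteq K\text{ and }Y\text{ is }K\text{-optimal}.\tag{2}$$
For a node $a$ of $T$, the components of $T-a$ are halves. Define
$$A_a=V\setminus\bigcup\{M_K: K\text{ a component of }T-a\}.$$

**Lemma 9.** Let $D'\subseteq V(T)$. If the sets $A_a$ with $a\in D'$ cover $V$, then there is a tight labelling $V\to D'$.

*Proof.* Go through the nodes $a\in D'$ in any order, giving all of $A_a$ the label $a$ and overwriting earlier labels. Let $\lambda$ be the result.

Fix a half $H$ and start with any $H$-optimal set $X$. In the same order, add $A_a$ to $X$ if $a\in H$, and remove $A_a$ from $X$ if $a\notin H$. Since the sets cover $V$, we end with $X=\lambda^{-1}(H)$. So it suffices to show that each step preserves $H$-optimality.

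By passing to complements we may assume $a\notin H$. Let $K$ be the component of $T-a$ containing $H$. Every other component $K'$ lies in $\bar H$, so $M_{K'}\subseteq V\setminus X$ by (2). Therefore
$$X\setminus A_a=X\cap M_K,$$
and this set is $H$-optimal by Lemma 8. ∎

**Corollary 10.** For the input $\tau$, we have $b(\tau)=p$.

*Proof.* By Lemma 9 it suffices to show that the sets $A_a$ with $a\in V(T)$ cover $V$. Suppose $v$ lies in none of them. Then each node $a$ can choose an incident edge leading into a half $K$ with $v\in M_K$. A tree has more nodes than edges, so some edge is chosen from both ends. This gives $v\in M_H\cap M_{\bar H}$ for some $H$. But $V\setminus M_{\bar H}$ is $H$-optimal and therefore contains $M_H$, a contradiction. ∎

### The algorithm

Given the current partial labelling $\tau$, proceed as follows.

1. If $b(\tau)>q$, reject this branch.
2. If the sets $A_a$ with $a\in D$ cover $V$, return the labelling of Lemma 9. It costs $b(\tau)\le q$.
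3. Otherwise choose an uncovered vertex $v$. If $b(\tau)=q$, reject this branch. If $b(\tau)<q$, recurse on each of the $|D|$ choices of $\tau(v)$.

The vertex $v$ is not a terminal, since each terminal $t$ lies in $A_{\tau(t)}$. Each choice $\tau(v)=a$ raises $b$ by at least one. Indeed, $v\in M_K$ for some half $K$ not containing $a$, so the new constraint excludes every $K$-optimal set. Thus the integer $g_K^*$ increases, and no other minimum decreases. This proves correctness. By Corollary 10, the search has depth at most $q-p$.

For the running time, minimize $g_H$ as a minimum cut problem. Give the edges of $G$ capacity one. For each $v$, add an arc of capacity $\sigma_v(y)$ from the source and an arc of capacity $\sigma_v(x)$ to the sink. For a terminal, make the first arc infinite if its label is in $H$, and the second otherwise. When $\sigma=0$, this amounts to merging terminals in $G$.

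Compute one maximum flow per tree edge at the root of the search. In the residual network, $M_H$ is the set of vertices reachable from the source, and $M_{\bar H}$ is the set that can reach the sink. So all the sets $A_a$ are found in time $O(|T|(n+m))$.

Adding a terminal only raises capacities. A child therefore copies its parent's flows and augments them, stopping if the lower bound exceeds $q$. At depth $j\ge1$ it starts from a bound of at least $p+j-1$, so it performs at most $q-p-j+2$ augmentations. Apart from the initial flows, the total time is
$$O(|T|(n+m))\sum_{j=0}^{q-p}|D|^j\,(q-p-j+2)=O\bigl(|D|^{q-p}|T|(n+m)\bigr).$$
This proves Theorem 3. ∎

## References

1. F. Reidl and M. Wahlström. Parameterized algorithms for Zero Extension and Metric Labelling problems. *ICALP 2018*, LIPIcs 107, article 94. arXiv:1802.06026.
2. R. Chitnis, M. Cygan, M. Hajiaghayi, M. Pilipczuk and M. Pilipczuk. Designing FPT algorithms for cut problems using randomized contractions. *SIAM J. Comput.* 45, 2016.
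3. S. Kratsch and M. Wahlström. Representative sets and irrelevant vertices: new tools for kernelization. *J. ACM* 67, 2020.
4. E. J. Kim, S. Kratsch, M. Pilipczuk and M. Wahlström. Flow-augmentation II: Undirected graphs. arXiv:2007.09018.
5. T. Koana and S. Kumabe. A deterministic polynomial kernel for Odd Cycle Transversal. arXiv:2609.29141, 2026.
6. J.-C. Picard and M. Queyranne. On the structure of all minimum cuts in a network and applications. *Math. Programming Study* 13, 1980.
7. D. Marx, B. O'Sullivan and I. Razgon. Finding small separators in linear time via treewidth reduction. *ACM Trans. Algorithms* 9, 2013.
8. J. Chen, Y. Liu and S. Lu. An improved parameterized algorithm for the minimum node multiway cut problem. *Algorithmica* 55, 2009.
9. A. W. Ingleton and M. J. Piff. Gammoids and transversal matroids. *J. Combin. Theory Ser. B* 15, 1973.
10. M. Wahlström. Representative set statements for delta-matroids and the Mader delta-matroid. *SODA 2024*. arXiv:2306.03605.
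11. J.-C. Picard and H. D. Ratliff. A cut approach to the rectilinear distance facility location problem. *Oper. Res.* 26, 1978.
12. A. Kolen. *Tree Network and Planar Rectilinear Location Theory*. CWI Tract 25, 1986.
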